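# Optimal quantum-like networks for the dynamics of Ising spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum-like (QL) circuits on classical networks were recently used to simulate a quench of the transverse field Ising chain, with $2^L$ nodes for $L$ spins and with complex, long-range edges. We determine how many nodes are needed. Consider all bounded linear networks that reproduce the magnetization after every Ising circuit to within $\epsilon<1$, using a readout of polynomial degree $p$. We prove that the smallest has $\min\{2^L,\binom{2L+2}{s}\}$ nodes up to a factor of two, where $s=\lceil(1-\epsilon)L/(2p)\rceil$. The Cartesian product construction is optimal for an exact Born-rule readout. At the other extreme, $2L+2$ nodes with fixed, real, nearest-neighbor couplings simulate the quench exactly. We also solve the long-time dynamics of this small network. The averaged magnetization vanishes at every nonzero field as the chain and the averaging window grow, while the transition survives in a boundary layer whose profile we obtain in closed form.

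---

A network of coupled oscillators can store information in patterns shared by many nodes. The cost of computing with these patterns depends on the number of nodes, on their wiring, and on the processing needed to turn measured amplitudes into an answer. These costs can be traded against one another, so an architecture can only be judged once the best possible trade is known.

Quantum-like (QL) computing encodes quantum states in the emergent modes of such networks [1–3]. Saha, Dickey, Horvat, Kais and Scholes [4] recently used it to simulate a quench of the transverse field Ising (TFI) chain, and benchmarked the magnetization against exact diagonalization for up to twelve spins. They identified three limitations. The graph grows exponentially with the number of spins, the gates create complex and long-range edges, and the accessible chains are too short to distinguish a phase transition from a crossover.

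In this work we address all three. Section I reviews the QL formalism and defines the class of networks over which we optimize. Section II writes the free-fermion solution of the chain as a QL-network of linear size. That solution is well known and we claim no novelty for it, but it shows that network size depends on the readout. Our main result, in Section III, determines this dependence within a factor of two for every chain length, accuracy and readout degree.

The small network is also simple enough to be solved at long times, which we do in Section IV. Section V relates the results to the graph diagnostics of Ref. [4], and Section VI discusses their scope. All results are analytical, and the longer proofs are in the Supporting Information (SI) below.

## I. Theoretical Background

Ref. [1] introduced the QL-bit, Ref. [2] combined QL-bits through the Cartesian product of graphs, and Ref. [3] defined gates on the resulting resources. Ref. [5] reduced the product to the smallest quotient graph that retains its product topology and emergent eigenpairs. Ref. [6] showed how to read expectation values from the spectral response of a network.

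### A. QL States and Gates

A QL-bit consists of two $k$-regular subgraphs, each on $n$ vertices, joined by an $\ell$-regular coupling. On the two modes that are uniform over a subgraph, its adjacency matrix acts as $\begin{pmatrix}k&\ell\\ \ell&k\end{pmatrix}$. The Cartesian product of $L$ QL-bits has $(2n)^L$ vertices, and its quotient has $2^L$. A gate conjugates the adjacency matrix, and hence its emergent projector, by a unitary.

### B. QL-Networks and Their Readout

To compare different encodings, we keep only the following structure. A *QL-network* on $N$ nodes consists of:

1. a Hermitian $N\times N$ matrix $\rho_0$, such as an adjacency matrix or an emergent projector;
2. an $N\times N$ matrix $U_g$ for each gate $g$, with all finite products of these matrices bounded by one constant;
3. a continuous real-valued readout $f$.

After a circuit $w=g_r\cdots g_1$, the network outputs
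$$
f(\rho_w),\qquad \rho_w=U_w\rho_0U_w^\dagger,\qquad U_w=U_{g_r}\cdots U_{g_1}. \tag{1}
$$
The matrices $U_g$ may be dense, complex or lossy. They need not depend continuously on the gate angle or obey the algebraic relations of the spin gates.

The readout has *order* $p$ if $f$ is a polynomial of degree at most $p$ in the entries of $\rho_w$. The Born rule of Ref. [4] and the first-order spectral response of Ref. [6] both have order one in the emergent projector.

Related size questions have been studied elsewhere. Ref. [7] constructs reduced models that exactly reproduce chosen expectation values through linear readouts. Ref. [8] connects linear recurrent memories with continuous readouts to projective group representations, and Ref. [9] gives finite groups for which a quadratic readout permits a smaller state space than a linear one. We are not aware of an earlier determination of the size required by the Ising magnetization as a function of $p$.

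## II. Ising Model and Dynamics

### A. Transverse Field Ising Model

We consider an open chain of $L\ge2$ spins, all initially up, with
$$
H=-J\sum_{j=1}^{L-1}Z_jZ_{j+1}+h\sum_{j=1}^{L}X_j. \tag{2}
$$
The *Ising gates* are $e^{-i\theta G_a/2}$, for real $\theta$ and $1\le a\le2L-1$, where $G_{2j-1}=X_j$ and $G_{2j}=Z_jZ_{j+1}$. The Trotter circuits of Ref. [4] are products of these gates. The observables are
$$
M_z^j=\langle Z_j\rangle,\qquad M_z=\frac1L\sum_{j=1}^LM_z^j,\qquad \bar M_z=\frac1T\int_0^TM_z(t)\,dt .
$$

### B. A Network of Linear Size

We use the Jordan–Wigner transformation [10] in its covariance-matrix form [11], which also underlies compressed quantum simulation [12]. Following the auxiliary-spin idea of Ref. [13], we add two up spins at sites $0$ and $L+1$, on which no gate acts. The Majorana operators $\gamma_0,\dots,\gamma_{2L+1}$ are
$$
\gamma_{2j-1}=X_0\cdots X_{j-1}Z_j,\qquad \gamma_{2j}=X_0\cdots X_{j-1}Y_j ,
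$$
and they satisfy $i\gamma_{2j-1}\gamma_{2j}=X_j$ and $i\gamma_{2j}\gamma_{2j+1}=Z_jZ_{j+1}$.

Let $\Gamma_{ab}=\frac i2\langle[\gamma_a,\gamma_b]\rangle$. With $e_a$ the coordinate vectors, define
$$
x_a=e_ae_{a+1}^T+e_{a+1}e_a^T,\qquad y_a=e_ae_{a+1}^T-e_{a+1}e_a^T .
$$
Initially $\Gamma_0=\sum_{q=0}^Ly_{2q}$. The gate $e^{-i\theta G_a/2}$ rotates the pair $(\gamma_a,\gamma_{a+1})$, so it maps $\Gamma$ to $O\Gamma O^T$ with $O=e^{\theta y_a}$. For the Hermitian matrix $R_{ab}=i^{a-b+1}\Gamma_{ab}$, this reads
$$
R_0=\sum_{q=0}^Lx_{2q},\qquad R\mapsto uRu^\dagger,\qquad u=e^{-i\theta x_a}. \tag{3}
$$

The matrix $k+\ell R_0$ is the quotient of a *disjoint union* of $L+1$ QL-bits, and each gate mixes two neighboring subgraphs. The full graph has $2n(L+1)$ vertices, with gates $u\otimes\mathbb 1_n$. Its quotient has $2L+2$ nodes.

Continuous evolution needs no Trotter decomposition. It is given by $u_t=e^{-2iAt}$, where
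$$
A=h\sum_{j=1}^Lx_{2j-1}-J\sum_{j=1}^{L-1}x_{2j} \tag{4}
$$
is a fixed path with real weights. Equations of this form can be realized by classical oscillators [14].

### C. Computing Observables

The initial state has $i\gamma_{2q}\gamma_{2q+1}=1$ for all $q$. It is therefore a fermionic vacuum, and Ising gates keep it Gaussian. In a Gaussian state, Wick's theorem gives $\langle i^r\gamma_{a_1}\cdots\gamma_{a_{2r}}\rangle$, for $a_1<\dots<a_{2r}$, as the Pfaffian of the corresponding principal submatrix of $\Gamma$ [11]. Writing $\Gamma[a:b]$ for the submatrix on nodes $a,\dots,b$, we have $\langle Z_iZ_j\rangle=\operatorname{Pf}\Gamma[2i:2j-1]$ for $i<j$. The auxiliary spins stay up, so
$$
M_z^j=\operatorname{Pf}\Gamma[0:2j-1]=\operatorname{Pf}\Gamma[2j:2L+1]. \tag{5}
$$
Using the nearer end for each site gives a readout of order $\lceil L/2\rceil$.

To measure $R_t$, one launches the emergent state $(e_{2q}+e_{2q+1})/\sqrt2$ of each QL-bit on the path and records the amplitude vector $a_q(t)$. Then $R_t=2\sum_qa_qa_q^\dagger-1$. The dense, complex entries of $R_t$ are thus correlations obtained from $L+1$ runs, and they never have to be wired.

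This readout does not require exponential precision. Suppose $\Gamma$ has a real antisymmetric error $\delta\Gamma$ of operator norm $\eta$. Bringing a $2j\times2j$ principal submatrix of $\Gamma+\lambda\,\delta\Gamma$ to canonical form shows that the $\lambda$-derivative of its Pfaffian is at most $j\eta(1+\lambda\eta)^{j-1}$ in magnitude. The resulting error is at most $(1+\eta)^j-1$, so $\eta$ of order $\epsilon/L$ suffices.

## III. Network Size Results

Let $N_\epsilon(L,p)$ be the least number of nodes in a QL-network with a readout of order $p$ whose output is within $\epsilon$ of $M_z$ after every circuit of Ising gates.

**Theorem 1.** *Let $L\ge2$, $p\ge1$ and $0\le\epsilon<1$, and set $s=\lceil(1-\epsilon)L/(2p)\rceil$. Then*
$$
\min\left\{2^{L-1},\binom{2L}{s}\right\}\le N_\epsilon(L,p)\le\min\left\{2^{L},\binom{2L+2}{s}\right\}. \tag{6}
$$
*The two bounds differ by a factor of at most two.*

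For fixed $\epsilon$ and $1\le p\le L$, the estimates $(m/s)^s\le\binom ms\le(em/s)^s$ give
$$
\ln N_\epsilon(L,p)=\Theta\!\left(\frac Lp\ln 2p\right). \tag{7}
$$
Equation (6) also shows that polynomial size is possible if and only if $p=\Omega(L)$. Table I evaluates the bounds for a chain of one hundred spins.

**Table I.** Nodes needed for $L=100$ and $\epsilon=0$. The first row uses Theorem 2(a).

| Readout order $p$ | Lower bound | Upper bound |
|---|---|---|
| 1 | $2^{100}$ | $2^{100}$ |
| 10 | $2.53\times10^9$ | $2.67\times10^9$ |
| 25 | 19,900 | 20,301 |
| 50 or more | 200 | 202 |

The networks that give the binomial upper bound have a simple graph description (SI Section 1). Their nodes are the placements of $s$ tokens on distinct nodes of the path in Eq. (4), and their edges move one token by one step. These are symmetric powers of the path [15], on which gates act by the minors familiar from Majorana dynamics [16]. The quench uses only the fixed real weights $h$ and $-J$.

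The lower bound (SI Section 2) has three steps. First, every successful network contains a representation of $\mathrm{Spin}(2L)$. Second, a small representation responds to sign flips of the Majorana operators only through short parities. Third, the magnetization is made of long parities, which no polynomial of low degree can approximate. The last step adapts the parity argument of Minsky and Papert [17].

The same method gives three further statements.

**Theorem 2.**

*(a) For $L\ge3$, $N_0(L,1)=2^L$.*

*(b) Suppose the only gates are the uniform layers $e^{-i\theta\sum_jX_j/2}$ and $e^{-i\theta\sum_jZ_jZ_{j+1}/2}$. If $d'=\lfloor(1-\epsilon)L/4\rfloor\ge1$, every network of order $p$ and error $\epsilon$ has*
$$
N\ge\min\left\{2^{\lfloor(L-1)/2\rfloor},\binom{L}{\lceil d'/p\rceil}\right\}.
$$

*(c) For the universal gate set $\{R_x,R_z,\mathrm{CNOT}\}$, every network with error $\epsilon<1$ has $N\ge2^L$, whatever its continuous readout.*

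Parts (a) and (c) extend the minimality proved in Ref. [5] from quotient graphs to all networks of the form (1). Part (b) shows that the scaling (7) persists when only the two global parameters of a Trotter step can be varied.

## IV. Magnetization Results

We now turn to the quench itself, with $J=1$ and continuous time evolution. Ref. [4] observes a drop of $\bar M_z$ near $h=1$ and anticipates a sharp transition in the thermodynamic limit.

Several features of this limit are known. In an infinite chain, the order parameter decays in time [18] and the stationary correlations decay in space [19]. Open chains show a quasi-stationary regime near their ends [20]. Ref. [21] derived its value $1-h^2$ at the end spin and computed it numerically at interior sites. The next result gives the value at every site. It also allows $T\gg L$, when excitations cross the chain many times.

**Theorem 3.** *Fix $h>0$ and let $L,T\to\infty$.*

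*(a) Whatever the relative rate of the two limits, $\frac1T\int_0^T|M_z(t)|\,dt\to0$.*

*(b) Fix $j$. If $h<1$, assume also that $Th^L\to0$. Then $\frac1T\int_0^T|M_z^j(t)-M^j_\infty|\,dt\to0$, where $M^j_\infty=0$ for $h\ge1$, and for $h<1$*
$$
M^j_\infty=\sqrt{1-h^2}\,\big(\lambda_+^{\,j}-\lambda_-^{\,j}\big),\qquad \lambda_\pm=\frac{1\pm\sqrt{1-h^2}}2 . \tag{8}
$$

The proof is in SI Section 3. By part (a), $\bar M_z$ has no transition at $h=1$ in this limit. The transition appears in the total moment bound to each end,
$$
\sum_{j\ge1}M^j_\infty=\frac{4(1-h^2)}{h^2}\qquad(h<1), \tag{9}
$$
which vanishes linearly at the critical field.

The constants $\lambda_\pm$ also govern the bulk correlations of Ref. [19]. The boundary layer has width $-1/\ln\lambda_+$, which is about $9.5$ sites at $h=0.6$ and grows as $4/h^2$ at weak fields. Chains of twelve spins are therefore too short to separate the bulk from the boundary over much of the ordered phase.

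## V. Adjacency-Matrix Dynamics

Ref. [4] characterizes the evolving graph by the Frobenius norms $W_{rs}$ of its blocks and by the synchronized couplings $Q_{rs}$. For two QL-bits, it finds numerically that the cross-diagonal couplings vanish and the self-couplings stay fixed.

Both findings follow from a selection rule valid for all $L$. In the basis of Cartesian blocks, $Q_0=Lk+\ell\sum_qX_q$, and the Hadamard-rotated Ising gates are generated by $Z_q$ and $X_qX_{q+1}$. These gates commute with $\prod_qZ_q$, whereas $Q_0-Lk$ anticommutes with it. Hence $Q_{rs}(t)=Lk\,\delta_{rs}$ whenever the block labels differ in an even number of positions.

In the network of Eq. (3), the block strength also constrains the magnetization. Let $V$ be the block of $R_t$ that joins the nodes below $2j$ to the remaining nodes, and let $W_j=\|V\|_F$. Since $R_t^2=1$, Eq. (5) gives $(M_z^j)^4=\det(1-VV^\dagger)$, and therefore
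$$
|M_z^j|\le e^{-W_j^2/4}. \tag{10}
$$
A spin must lose its polarization once substantial weight crosses the corresponding cut.

## VI. Outlook

For Ising circuits, Theorem 1 specifies how much readout nonlinearity is needed to remove the exponential cost of the Cartesian product. The smallest construction also avoids complex and long-range couplings. These gains rest on the free-fermion structure, so they give no speedup over known classical algorithms, and Theorem 2(c) rules them out for universal circuits.

The lower bounds apply to programmable networks with bounded linear gates that remain accurate at every depth. They do not cover nonlinear node dynamics, bounded depth, or a network tailored to a single trajectory. In addition, Eq. (9) suggests $\bar M_z\simeq8(1-h^2)/(h^2L)$ for $L\ll T\ll h^{-L}$. We have not proved this, because our convergence estimate is not strong enough to be summed over all sites.

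## Supporting Information

In SI Sections 1 and 2 we set $d=\lceil(1-\epsilon)L/2\rceil$, so that $s=\lceil d/p\rceil$ and $1\le s\le d\le(L+1)/2$.

### SI Section 1. Upper Bound in Theorem 1

The quotient network of Refs. [4,5] gives the bound $2^L$. For the other bound, let $\Pi_w=(1+R_w)/2$, a projector of rank $L+1$. Let $\Lambda^s$ denote the matrix of $s\times s$ minors, and define a network on $\binom{2L+2}s$ nodes by
$$
\rho_0=\Lambda^s\Pi_0,\qquad U_g=\Lambda^su_g .
$$
The gates are unitary, and the Cauchy–Binet formula gives $\rho_w=\Lambda^s\Pi_w$.

The generator of $U_g$ moves a token between adjacent nodes. No sign arises, because the token passes no other token. The matrix $\rho_0$ projects onto the top eigenspace of the $s$-token graph of the matching $R_0$.

*Smaller minors.* For index lists $\alpha,\beta$ of length $r<s$, expanding the bordered determinant gives
$$
\det\Pi[\alpha c,\beta c]=\Pi_{cc}\det\Pi[\alpha,\beta]-\Pi[c,\beta]\,\operatorname{adj}(\Pi[\alpha,\beta])\,\Pi[\alpha,c].
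$$
Summing over $c$, with $\Pi^2=\Pi$ and $\operatorname{tr}\Pi=L+1$, yields
$$
\sum_c\det\Pi[\alpha c,\beta c]=(L+1-r)\det\Pi[\alpha,\beta].
$$
Thus every minor of $\Pi_w$ of size at most $s$ is a fixed linear function of $\rho_w$.

*Pfaffians.* For $j\le d$, write a Pfaffian on $2j$ nodes as a sum over permutations of those nodes,
$$
\frac1{2^jj!}\sum_\pi\operatorname{sgn}(\pi)\prod_{m=1}^j\Gamma_{\pi(2m-1),\pi(2m)} .
$$
Since $j\le ps$, the factors can be divided into at most $p$ groups of size at most $s$. The sum antisymmetrizes the second indices within each group. The product over a group of size $r$ can therefore be replaced by $\det\Gamma[\alpha,\beta]/r!$, with $\alpha$ and $\beta$ disjoint.

For $a\ne b$ we have $\Gamma_{ab}=2i^{b-a-1}\Pi_{ab}$, so this determinant is a fixed multiple of $\det\Pi[\alpha,\beta]$. The Pfaffian is consequently a polynomial of degree at most $p$ in $\rho_w$, and we may take its real part.

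*Error and size.* By Eq. (5), we obtain $M_z^j$ exactly for the $d$ sites nearest each end. At most $\epsilon L$ sites remain, so omitting them changes $M_z$ by at most $\epsilon$. Finally, $s\le(L+1)/2$ gives
$$
\frac{\binom{2L+2}s}{\binom{2L}s}=\frac{(2L+2)(2L+1)}{(2L+2-s)(2L+1-s)}\le\frac{16L+8}{9L+3}\le2 . \qquad\blacksquare
$$

### SI Section 2. Lower Bounds

#### A. Extracting a representation

Suppose each gate has an associated unitary matrix $O_g$. Let $\mathcal O$ be the compact group obtained as the closure of the products $O_w$, and suppose $M_z=\mu(O_w)$ for a continuous function $\mu$. For Ising gates, $\mathcal O=SO(2L)$ acts on the nodes $1,\dots,2L$, and $\mu$ is given by Eq. (5).

**Lemma 1.** *Let a network on $N$ nodes have error at most $\epsilon$. Let $G$ be a compact, connected, simply connected Lie group, with a continuous homomorphism $\varphi:G\to\mathcal O$. Then there is a continuous multiplicative map $\pi:G\to\mathbb C^{N\times N}$ such that*
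$$
\Phi(z):=f\big(\pi(z)\rho_0\pi(z)^\dagger\big)\quad\text{satisfies}\quad|\Phi(z)-\mu(\varphi(z))|\le\epsilon\quad\text{for all }z\in G .
$$
*In particular, $\pi$ is a representation on the range $\mathcal V$ of $\pi(1)$, and $\dim\mathcal V\le N$.*

*Proof.* The closure $\mathcal S$ of the pairs $(U_w,O_w)$ is a compact semigroup that projects onto $\mathcal O$. By continuity, $|f(U\rho_0U^\dagger)-\mu(O)|\le\epsilon$ for all $(U,O)\in\mathcal S$. We use two standard facts: a nonempty compact semigroup contains an idempotent, and a compact subsemigroup of a topological group is a group [22].

Choose an element of $\mathcal S$ whose first component has the least possible rank $r$. The closure of its powers contains an idempotent $\mathsf e=(P,1)$. The rank of $P$ is at most $r$, and hence equal to $r$.

Every first component in $\mathcal K=\mathsf e\,\mathcal S\,\mathsf e$ has the form $PUP$ and has rank $r$, so it is invertible on the range of $P$. Thus $\mathcal K$ is a compact subsemigroup of $GL_r(\mathbb C)\times\mathcal O$. It is therefore a compact Lie group, and it still projects onto $\mathcal O$.

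The Lie algebra of $\mathcal K$ has an invariant inner product. The orthogonal complement of the kernel of the projection is an ideal, which maps isomorphically onto the Lie algebra of $\mathcal O$. Hence the differential of $\varphi$ lifts. Because $G$ is simply connected, the lift integrates to a homomorphism $z\mapsto(\pi(z),\varphi(z))\in\mathcal K\subseteq\mathcal S$. $\blacksquare$

#### B. Small representations contain only short parities

Let $\Sigma\subset SO(m)$ be the group of diagonal sign matrices $\sigma$. Its characters are the parities $\chi_\alpha(\sigma)=\prod_{a\in\alpha}\sigma_a$. Two distinct sets give the same character exactly when they are complementary. We call $\min\{|\alpha|,m-|\alpha|\}$ the *length* of the character.

**Lemma 2.** *Let $m\ge3$ and $1\le s\le m/2$. A representation of $\mathrm{Spin}(m)$ of dimension less than $\min\{2^{\lfloor(m-1)/2\rfloor},\binom ms\}$ factors through $SO(m)$, and all its characters on $\Sigma$ have length at most $s-1$.*

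*Proof.* Split the space as $\mathcal V_+\oplus\mathcal V_-$, according to the action of the element $-1$ in the kernel of $\mathrm{Spin}(m)\to SO(m)$. On $\mathcal V_-$, the lifts of the $m-1$ matrices that flip coordinates $1$ and $a$ anticommute pairwise and square to $-1$. They make $\mathcal V_-$ a module over a Clifford algebra with $m-1$ generators. Its dimension is therefore a multiple of $2^{\lfloor(m-1)/2\rfloor}$, which forces $\mathcal V_-=0$.

Conjugation by signed permutation matrices in $SO(m)$ realizes every permutation of the signs. If one character of length $r$ occurs, all characters of that length therefore occur. For $s\le r<m/2$ there are $\binom mr\ge\binom ms$ of them. For $r=m/2$ there are $\frac12\binom m{m/2}\ge2^{m/2-1}$. Both counts exceed the assumed dimension. $\blacksquare$

Under the hypothesis of Lemma 2, every entry of $\pi(\sigma)$ is a linear combination of parities of at most $s-1$ signs. For a readout of order $p$, it follows that
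$$
\Phi|_\Sigma\in\operatorname{span}\{\chi_\alpha:\ |\alpha|\le2p(s-1)\}. \tag{11}
$$

#### C. Lower bound in Theorem 1

Take $m=2L$, and suppose that $N$ is below the lower bound in Eq. (6). Lemmas 1 and 2 then give Eq. (11), in which $2p(s-1)\le2d-2$. On the other hand, Eq. (5) gives
$$
\mu(\sigma)=\frac1L\sum_{j=1}^L\sigma_1\sigma_2\cdots\sigma_{2j-1}. \tag{12}
$$

Let $I$ and $I'$ be the first and last $2d-1$ elements of $\{1,\dots,m\}$. These sets are disjoint. Let $\mathbb E$ denote the average over those $\sigma\in\Sigma$ that equal $+1$ outside $I\cup I'$. Orthogonality of characters gives
$$
\mathbb E[\chi_I\chi_\alpha]=\begin{cases}1,&\alpha\cap(I\cup I')\in\{I,I'\},\\0,&\text{otherwise.}\end{cases} \tag{13}
$$
The first case requires $|\alpha|\ge2d-1$, so $\mathbb E[\chi_I\Phi]=0$.

For $\alpha=\{1,\dots,b\}$, the first case holds exactly when $2d-1\le b\le m-2d+1$. In Eq. (12) this selects the sites $d\le j\le L-d+1$. Therefore
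$$
\epsilon\ge\mathbb E[\chi_I(\mu-\Phi)]=\frac{L-2d+2}L>\epsilon ,
$$
where the last step uses $d-1<(1-\epsilon)L/2$. This is a contradiction. $\blacksquare$

#### D. Proof of Theorem 2

*(a)* Suppose $N<2^L$, with $p=1$ and $\epsilon=0$. In the representation from Lemma 1, $\mathcal V_-$ has dimension $0$ or $2^{L-1}$, so it is zero or irreducible. A lift $\omega$ of $-\mathbb 1\in SO(2L)$ is central, and thus acts on $\mathcal V_-$ as a phase. Multiplication by $\omega$ reverses the sign of $\mu$, so
$$
\mu(\varphi(z))=\tfrac14\big[\Phi(z)+\Phi(-z)-\Phi(\omega z)-\Phi(-\omega z)\big].
$$
Since $f$ is affine, the constant term and all terms involving $\mathcal V_-$ cancel on the right. Hence $\mu|_\Sigma$ is a linear combination of products of two characters of $\mathcal V_+$.

By Eq. (13), one of these characters has length at least $d=\lceil L/2\rceil$. The count in Lemma 2 then gives $N\ge\min\{\binom{2L}d,\frac12\binom{2L}L\}$. But $\binom{2L}d\ge2^d\binom Ld\ge2^L$, and $\frac12\binom{2L}L\ge2^L$ for $L\ge3$. This is a contradiction.

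*(b)* We first show that uniform layers can address mirror-image pairs of links, a mechanism known from global control of spin chains [23]. Put $K_a=y_a+y_{a+2}+\dots+y_{2L-a}$ for $a\le L$, and $K_{L+1}=0$. The Lie algebra of $\mathcal O$ contains $K_1$ and $K_2$.

For $a\le L-1$, the matrix $K_{a+1}$ squares to $-1$ on the nodes $a+1,\dots,2L-a$ and vanishes elsewhere. Let $\mathcal D=[K_{a+1},\,\cdot\,]$. Then $\mathcal D^2(\mathcal D^2+4)=0$ on matrices supported within these nodes, and $\mathcal D^2=-1$ on matrices linking them to other nodes. Since $K_a=y_a+y_{2L-a}+K_{a+2}$, we obtain
$$
-\tfrac13\mathcal D^2(\mathcal D^2+4)K_a=y_a+y_{2L-a}.
$$
By induction, the Lie algebra contains $K_{a+2}$ and $y_a+y_{2L-a}$ for all $a\le L-1$. The latter generate $SO(L)$, acting simultaneously on the nodes $1,\dots,L$ and on their images under $e_a\mapsto(-1)^ae_{2L+1-a}$.

The sign matrices of this subgroup have $\sigma_{2L+1-a}=\sigma_a$. In Eq. (12), the term for site $j$ becomes $\sigma_1\cdots\sigma_b$ with $b=\min\{2j-1,2L-2j+1\}$. Each odd $b<L$ occurs twice.

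Now repeat Section C with $m=L$, with $d'$ in place of $d$, and with $\lceil d'/p\rceil$ in place of $s$. At least $L-4d'+3>\epsilon L$ sites satisfy $2d'-1\le b\le L-2d'+1$, which gives the same contradiction.

*(c)* Take $O_g$ to be the spin gate itself, so that $\mathcal O\supseteq SU(2^L)$, and apply Lemma 1 with $G=SU(2^L)$. Since $\mu$ takes both values $\pm1$ and $\epsilon<1$, the representation is nontrivial. The simple Lie algebra $\mathfrak{su}(2^L)$ then embeds in $\mathfrak{su}(\dim\mathcal V)$, so $N\ge2^L$. $\blacksquare$

### SI Section 3. Proof of Theorem 3

Expectation values of products of $Z_j$ are unchanged by $h\to-h$, by conjugation with $\prod_jZ_j$. They are also unchanged by $H\to-H$, by complex conjugation. After rescaling time by a factor of two, we may therefore take $u_t=e^{-iAt}$ on the nodes $1,\dots,2L$, with
$$
A=E+hF,\qquad E=\sum_{j=1}^{L-1}x_{2j},\qquad F=\sum_{j=1}^Lx_{2j-1}.
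$$
On these nodes $R_t=e^{-iAt}Ee^{iAt}$. Also, $(R_t)_{a0}=(e^{-iAt})_{a1}$.

For uniformly bounded functions of time, write $f_1\sim f_2$ if $\frac1T\int_0^T|f_1-f_2|\,dt\to0$ as $L,T\to\infty$. This relation is preserved by fixed polynomials.

#### A. Dephasing

We have $F^2=1$ and $E^2=1-P_\partial$, where $P_\partial$ projects onto nodes $1$ and $2L$. Therefore
$$
AE+EA=A^2+1-h^2-P_\partial .
$$
Define $\phi(x)=\frac12[x+(1-h^2)/x]$ for $|x|\ge|1-h|$, and interpolate linearly in between. At $h=1$, set $\phi(x)=x/2$. The function $\phi$ is odd and continuous.

The block of $A$ with odd rows and even columns is $B=h+S$, where $S$ is the lower shift matrix. The matrix $B^TB$ differs from $1+h^2+h(S+S^T)\ge(1-h)^2$ by a term of rank one. By interlacing, $A$ has at most two eigenvalues with $|x|<|1-h|$. Consequently,
$$
\Delta=E-\phi(A),\qquad C=A\Delta+\Delta A
$$
are bounded uniformly in $L$, and $C$ has rank at most four. On the nodes $1,\dots,2L$ we have $R_t=\phi(A)+\Delta_t$, where $\Delta_t=e^{-iAt}\Delta e^{iAt}$.

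Call a bounded sequence of vectors $v=v_L$ *dispersive* if $\langle v,e^{iAt}v\rangle$ converges, for each $t$, to the Fourier transform of an absolutely continuous measure. The next lemma adapts the averaging argument of the RAGE theorem [24] to finite chains.

**Lemma 3.** *If $v$ is dispersive and $v'$ is bounded, then $\langle v,e^{-iAt}v'\rangle\sim0$ and $\langle v,\Delta_tv'\rangle\sim0$.*

*Proof.* Let $\kappa_L(\tau)$ be the Frobenius norm of $\frac1\tau\int_0^\tau e^{iAt}vv^\dagger e^{-iAt}dt$. Then
$$
\kappa_L(\tau)^2=\frac1{\tau^2}\int_0^\tau\!\!\int_0^\tau|\langle v,e^{iA(t-t')}v\rangle|^2dt\,dt',\qquad \frac1\tau\int_0^\tau|\langle v,e^{-iAt}v'\rangle|^2dt\le\kappa_L(\tau)\|v'\|^2 .
$$
Dominated convergence and the Riemann–Lebesgue lemma give $\lim_{\tau\to\infty}\lim_{L\to\infty}\kappa_L(\tau)=0$. Cutting $[0,T]$ into intervals of length $\tau$ proves the first claim, uniformly in bounded $v'$.

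For the second claim, differentiate $e^{-iA(2r-r')}\Delta_te^{iAr'}$ with respect to $r'$ and integrate. This gives
$$
\Delta_{t+r}=e^{-2iAr}\Delta_t+i\int_0^re^{-iA(t+2r-r')}\,C\,e^{iA(t+r')}\,dr' .
$$
Fix $\tau$, let $0\le r\le\tau$, and take the matrix element between $v$ and $v'$. The integral term is $\sim0$ uniformly in $r$, by the first claim and the bounded rank of $C$. The mean square of the other term over $r$ is at most $\kappa_L(2\tau)\|\Delta\|^2\|v'\|^2$. The extra average over $r$ changes the time average by $O(\tau/T)$. Letting $L,T\to\infty$ and then $\tau\to\infty$ completes the proof. $\blacksquare$

#### B. The bulk

Let the node $a$ recede from both ends. The moments of the spectral measure of $e_a$ count weighted closed walks, so this measure converges to that of the infinite path. The limit is the distribution of $x=\pm\sqrt{1+h^2+2h\cos\vartheta}$, with uniform $\vartheta$ and sign. It is absolutely continuous, so Lemma 3 gives $(R_t)_{ab}\sim\phi(A)_{ab}$.

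Almost everywhere for this measure,
$$
\phi(x)^2=1-\frac{h^2\sin^2\vartheta}{1+h^2+2h\cos\vartheta}<1 .
$$
The squared norm of row $a$ of $\phi(A)$ therefore tends to a constant $c<1$. Hadamard's determinant inequality, applied to $\langle Z_iZ_j\rangle^2=|\det R_t[2i:2j-1]|$, gives
$$
\limsup\frac1T\int_0^T|\langle Z_iZ_j\rangle|\,dt\le c^{(j-i)/2}.
$$
This holds along every sequence of pairs of fixed separation that recede from the ends. It thus holds uniformly over such pairs at distance at least $\sqrt L$ from the ends.

Divide the chain into groups of $r$ consecutive spins. By the Cauchy–Schwarz inequality, $M_z^2$ is at most the mean over groups of $\langle(\frac1r\sum_jZ_j)^2\rangle$, plus $O(r/L)$. Hence
$$
\limsup\frac1T\int_0^TM_z^2\,dt\le\frac1r\,\frac{1+\sqrt c}{1-\sqrt c}.
$$
Since $r$ is arbitrary, part (a) follows.

#### C. The boundary

As $L\to\infty$, $A$ converges strongly to the half-line operator $A_\infty$. There $B^TB=1+h^2+h(S+S^T)$ has purely absolutely continuous spectrum $[(1-h)^2,(1+h)^2]$. Thus $A_\infty$ is absolutely continuous apart from its kernel, which is $\ker B^T$. For $h<1$, the kernel is spanned by the unit vector
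$$
\zeta_{2b+1}=\sqrt{1-h^2}\,(-h)^b\quad(b\ge0),\qquad \zeta_{2b}=0 .
$$
For $h\ge1$ the kernel is trivial, and we put $\zeta=0$.

Truncate $\zeta$ to the finite chain. For fixed $a$, the vector $e_a-\zeta_a\zeta$ is dispersive. For $h<1$ we have $\|A\zeta\|\le h^L$, so $e^{\pm iAt}\zeta=\zeta+O(Th^L)$ for $t\le T$. Moreover, $\langle\zeta,\Delta\zeta\rangle=0$, because $\Delta$ joins only nodes of opposite parity. Splitting $e_a$ and $e_b$ into their dispersive and $\zeta$ parts and applying Lemma 3, we obtain
$$
(R_t)_{a0}\sim\zeta_a\zeta_1,\qquad (R_t)_{ab}\sim\phi(A_\infty)_{ab}\qquad(a,b\ge1\text{ fixed}). \tag{14}
$$
For $h\ge1$, row $0$ of the limiting matrix vanishes, so Eq. (5) gives $M_z^j\sim0$.

For $h<1$, the limiting matrix $R_\infty$ joins only even nodes to odd nodes. Its Pfaffian readout reduces to
$$
M^j_\infty=\det\big[(R_\infty)_{2a,2b+1}\big]_{a,b=0}^{j-1},
$$
since the factors $(-1)^{b-a}$ relating $\Gamma$ to $R$ do not change the determinant. Row $0$ has entries $(1-h^2)(-h)^b$. The other rows are taken from
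$$
\tfrac12\big[B^T+(1-h^2)(B^TB)^{-1}B^T\big].
$$
Both $(B^TB)^{-1}B^T$ and $(1+hS^T)^{-1}S^T$ are left inverses of $B$, so their rows differ by multiples of $\zeta^T$. Row $0$ is proportional to $\zeta^T$, so exchanging the two inverses leaves the determinant unchanged. Row $a\ge1$ then has entries
$$
\tfrac12\big[h\,\delta_{b,a-1}+\delta_{ba}+(1-h^2)(-h)^{b-a}\,\mathbf 1_{b\ge a}\big].
$$

Now add to each column $h$ times the original preceding column, which also preserves the determinant. Row $0$ becomes $(1-h^2)\delta_{b0}$, and row $a\ge1$ becomes
$$
\tfrac h2\,\delta_{b,a-1}+\delta_{ba}+\tfrac h2\,\delta_{b,a+1}.
$$
Therefore $M^j_\infty=(1-h^2)D_{j-1}$, where the tridiagonal determinants obey
$$
D_0=D_1=1,\qquad D_r=D_{r-1}-\tfrac{h^2}4D_{r-2}.
$$
The solution is $D_{j-1}=(\lambda_+^j-\lambda_-^j)/\sqrt{1-h^2}$, which proves Eq. (8). The generating function is $\sum_rD_rx^r=(1-x+h^2x^2/4)^{-1}$, and setting $x=1$ gives Eq. (9). $\blacksquare$
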